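# A short proof of the lower deviation theorems for the maximum of a branching random walk in a random environment in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou recently determined the quenched exponential rate of lower deviations for the maximum of a branching random walk whose offspring laws are i.i.d. in time. We give a short proof under the same hypotheses. It bounds the maximum from below, pathwise, using one random walk stopped at an independent time. The only external results used are Cramér's theorem and the ergodic theorem. The same lemmas give Hou's double-exponential and annealed theorems, and both quenched theorems extend to stationary ergodic environments.

## 1. Introduction

### The model and the theorems

The environment $\xi=(\xi_1,\xi_2,\dots)$ is a random sequence of probability laws on $\{1,2,\dots\}$, and $\theta$ is the shift. Given $\xi$, start with one particle at $0$. Each particle of generation $i-1$ has a number of children with law $\xi_i$, ordered by birth. Each child is displaced from its parent by a step distributed as a real random variable $X$. All offspring numbers and steps are independent.

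Let $M_n$ be the largest position in generation $n$. We write $P_\xi$ for the quenched law, and $\mathbb P,\mathbb E$ for probability and expectation that also average over $\xi$. Let $f_i$ and $m_i$ be the generating function and the mean of $\xi_i$, and put
$$p_i=\xi_i(1),\qquad b_i=\min\{j:\xi_i(j)>0\}.$$

We assume throughout that:

- $\xi$ is stationary and ergodic, and $\ell:=\mathbb E\log m_1\in(0,\infty)$;
- $X$ is not constant, and $\Lambda(\lambda):=\log Ee^{\lambda X}<\infty$ for all $\lambda\in\mathbb R$.

For i.i.d. $\xi$, these are exactly the standing assumptions of Hou [8]. Define
$$I_\pm(y)=\sup_{\pm\lambda\ge0}\{\lambda y-\Lambda(\lambda)\},\qquad -L=\operatorname{ess\,inf}X,\qquad x^*=\sup\{y:I_+(y)\le\ell\},$$
$$\rho_{\rm q}=\mathbb E[-\log p_1],\qquad \rho_{\rm a}=-\log\mathbb Ep_1,\qquad \beta=\mathbb E\log b_1 .$$
Since $\ell>0$, we have $\mathbb P(p_1<1)>0$, so $\rho_{\rm q},\rho_{\rm a}\in(0,\infty]$. For $x<x^*$ and $\rho\in(0,\infty]$, let
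$$H(x;\rho)=\inf_{0<t\le1}\ t\Big\{\rho+I_-\Big(x^*-\frac{x^*-x}{t}\Big)\Big\}.\tag{1}$$

The main theorem is the following.

**Theorem 1.** *For almost every $\xi$ and all $x\in(-L,x^*)$,*
$$\lim_{n\to\infty}\frac1n\log P_\xi(M_n\le xn)=-H(x;\rho_{\rm q}).$$
*The rate is positive, and it is finite if and only if $\rho_{\rm q}<\infty$.*

We also prove its two companions.

**Theorem 2.** *If $L<\infty$ and $\beta>0$, then for almost every $\xi$ and all $x\in(-L,x^*)$,*
$$\lim_{n\to\infty}\frac1n\log\big[-\log P_\xi(M_n\le xn)\big]=\beta\,\frac{x^*-x}{x^*+L}.$$

**Theorem 3.** *Let $\xi$ be i.i.d. and let $x\in(-L,x^*)$.*

*(i) We have $\liminf_n\frac1n\log\mathbb P(M_n\le xn)\ge-H(x;\rho_{\rm a})$.*

*(ii) Suppose that $m_1=\bar m$ and $\sum_jj^2\xi_1(j)\le C_2$ almost surely, for constants $\bar m>1$ and $C_2<\infty$. Then $\frac1n\log\mathbb P(M_n\le xn)\to-H(x;\rho_{\rm a})$.*

*(iii) In all cases, $\limsup_n\frac1n\log\mathbb P(M_n\le xn)<0$.*

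### Previous work

For i.i.d. environments, all three theorems are due to Hou [8, Theorems 2.4–2.6 and Proposition 2.7]. Hou's proof is the only earlier one we know in a random environment.

In a constant environment, the rate (1) was found by Gantert and Höfelsauer [7], who also allow extinction. The double-exponential rate was found by Chen and He [3]. Derrida and Shi [6] treated continuous-time models. For the law of large numbers $M_n/n\to x^*$ in a random environment, see [9, 11]; we do not use it.

The upper bounds in [7] and [8] both rest on estimates for the probability that the population stays small. In [8], one waits until there are $K$ particles and applies an a priori exponential bound to each of their subtrees. That bound must hold uniformly over shifts of the environment, and establishing it is most of the work.

### What is new

We do not count particles in the proof of Theorem 1. We follow the line of first-born children until a second-born child branching off it founds a subtree that advances at nearly the speed $x^*$. Given $\xi$, these trials are independent of each other and of the motion of the line. Their failure probabilities are bounded by a *stationary* sequence that does not depend on $n$. The ergodic theorem then gives the rate, and no uniformity over shifts is needed.

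| In [8] | Here |
|---|---|
| Window sums, harmonic moments and the uniform a priori bound (Lemmas 3.1, 3.3, 3.5) | Not needed |
| Embedded branching process, Athreya–Karlin theorem [1], second block scale and chaining (Lemma 3.4) | One induction (Lemma 1) |
| Decomposition when the population reaches $K$ | One pathwise inequality, used twice (Lemma 2) |
| Compactness and endpoint arguments for $H$ | The change of variable (4) |
| Paley–Zygmund estimate and a second a priori bound for the annealed law (Lemma 6.1) | The bounds already proved become deterministic |

The extension of Theorems 1 and 2 to stationary ergodic environments is also new, and requires no extra argument.

Several ingredients are borrowed. The strategies giving lower bounds on the probabilities are those of [3, 7, 8], and the proof of Theorem 3(iii) is Hou's. Lemma 1 combines two classical ideas: applying Cramér's theorem on blocks [2], and comparing a survival probability with the minimum of an associated random walk (see [10]). Lemma 2 is related to the decomposition of branching Brownian motion at its first branching time [4]; we stop at the first *successful* branching instead.

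Sections 2–4 contain the whole proof of Theorem 1.

## 2. Standard facts

Let $S_k$ be the position in generation $k$ of the *first-born line*, which consists of the root, its first child, that child's first child, and so on. Under every $P_\xi$, the process $(S_k)$ is a random walk with steps distributed as $X$. We write $P,E$ when only this walk is involved.

**Birkhoff's ergodic theorem.** If $V(\xi)\in[0,\infty]$ is measurable, then $\frac1n\sum_{i=0}^{n-1}V(\theta^i\xi)\to\mathbb EV$ almost surely.

**Cramér's theorem** [5, Theorem 2.2.3 and Corollary 2.2.19]. For every $y\in\mathbb R$,
$$P(S_n\le yn)\le e^{-nI_-(y)}\quad(n\ge1),\qquad \frac1n\log P(S_n\le yn)\to-I_-(y).\tag{2}$$
The same holds for $P(S_n\ge yn)$ with $I_+$ in place of $I_-$.

The function $I_+$ is convex and nondecreasing, and vanishes at $EX$. Hence
$$I_+(v)<\ell<I_+(w)\qquad\text{for }v<x^*<w.\tag{3}$$
In particular, $P(X\ge v)>0$ for $v<x^*$.

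Substituting $y=x^*-(x^*-x)/t$ in (1) gives
$$H(x;\rho)=(x^*-x)\inf_{y\le x}\frac{\rho+I_-(y)}{x^*-y}.\tag{4}$$
This has two consequences.

**(H1)** *For $\rho<\infty$, the function $H(\cdot\,;\rho)$ is finite and continuous on $(-L,x^*)$.* Indeed, $I_-$ is convex and finite on $(-L,\infty)$, hence continuous there.

**(H2)** *For $\rho\in(0,\infty]$, we have $H(x;\rho)>0$, and $H(x;r)\uparrow H(x;\rho)$ as $r\uparrow\rho$.* For $\lambda>0$ we have $I_-(y)\ge-\lambda y-\Lambda(-\lambda)$. So $H(x;r)\ge\lambda(x^*-x)$ whenever $r\ge\lambda x^*+\Lambda(-\lambda)$. Small $\lambda$ gives positivity, and large $\lambda$ gives the limit for $\rho=\infty$. For finite $\rho$, use $H(x;r)\ge(r/\rho)H(x;\rho)$.

The exceptional null sets below depend only on auxiliary parameters $v,r,\delta$, which we take rational. The conclusions therefore hold for all $x$ simultaneously.

## 3. Three lemmas

Fix $v<x^*$. Say that a particle *gains $z$ in $j$ generations* if it has a descendant $j$ generations later whose position minus its own is at least $z$. For $j=0$, that descendant is the particle itself. For a particle of generation $i$, this event has probability $P_{\theta^i\xi}(M_j\ge z)$.

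**Lemma 1.** *Almost surely, $\inf_{n\ge0}P_\xi(M_n\ge vn)>0$.*

*Proof.* The function $g_i(s)=1-f_i(1-s)$ is increasing and concave on $[0,1]$, with $g_i(0)=0$, $g_i'(0)=m_i$ and $g_i(s)\ge s$. For $\delta\in(0,1)$, put $a_i=g_i(\delta)/\delta\ge1$. Then
$$g_i(s)\ge\min\{a_is,\delta\},$$
and $a_i\uparrow m_i$ as $\delta\downarrow0$. By (3) and monotone convergence, we can fix $\delta$ with $\mathbb E\log a_1>I_+(v)$. By Cramér's theorem, we can then fix an integer $B\ge1$ with
$$\pi:=P(S_B\ge vB)>e^{-B\,\mathbb E\log a_1}.$$
The ergodic theorem gives $\pi^ja_1\cdots a_{jB}\to\infty$ almost surely, so
$$\Gamma(\xi):=\inf_{j\ge0}\pi^ja_1\cdots a_{jB}>0\quad\text{almost surely}.$$

Let $u_n(\xi)=P_\xi(M_n\ge vn)$. Mark the particles of generation $B$ that gain $vn$ in $n$ generations. Each is marked independently with probability $s=u_n(\theta^B\xi)$. A marked particle therefore exists with probability
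$$g_1\circ\dots\circ g_B(s)\ge\min\{a_1\cdots a_Bs,\ \delta\}.$$
Choose the first marked particle in lexicographic order. Neither its existence nor its choice involves the steps of the first $B$ generations. Given that it exists, its position is thus distributed as $S_B$. Hence
$$u_{n+B}(\xi)\ge\pi\min\{a_1\cdots a_B\,u_n(\theta^B\xi),\ \delta\}.\tag{5}$$

Put $\kappa=P(X\ge v)^B\in(0,\pi]$. We claim that, for all $n$ and $\xi$,
$$u_n(\xi)\ge\delta\kappa\,\Gamma(\xi).\tag{6}$$
For $n<B$, the first-born line gives $u_n\ge\kappa$, and $\Gamma\le1$. If (6) holds for $n$, then (5) gives
$$u_{n+B}(\xi)\ge\delta\kappa\min\{\pi a_1\cdots a_B\,\Gamma(\theta^B\xi),\ 1\}=\delta\kappa\,\Gamma(\xi).\qquad\blacksquare$$

For $C\ge0$, define
$$q_C(\xi)=P(X\ge v-C)\,\inf_{n\ge0}P_\xi(M_n\ge vn-C),\qquad h_i^C=1-(1-p_i)\,q_C(\theta^i\xi).$$
Note that $h_i^C(\xi)=h_1^C(\theta^{i-1}\xi)$, so the ergodic theorem applies to $-\log h_i^C$.

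**Lemma 2.** *For all $\xi$, $n$ and $C$, there is a random time $T\in\{0,\dots,n\}$, independent of $(S_k)$ under $P_\xi$, such that*
$$M_n\ge S_T+v(n-T)-2C,\qquad P_\xi(T\ge k)\le h_1^C\cdots h_k^C\quad(k\ge0).\tag{7}$$
*Consequently, for every real $z$,*
$$P_\xi(M_n\le z)\le\sum_{k=0}^nh_1^C\cdots h_k^C\;P\big(S_k\le z-v(n-k)+2C\big).\tag{8}$$

*Proof.* Call $i\in\{1,\dots,n\}$ a *success* if all of the following hold:

- the particle of generation $i-1$ on the first-born line has a second child;
- the step of this child is at least $v-C$;
- this child gains $v(n-i)-C$ in $n-i$ generations.

The probability of success at $i$ is at least $(1-p_i)q_C(\theta^i\xi)=1-h_i^C$. For different $i$, these events depend on disjoint sets of offspring numbers and steps. None depends on a step of the first-born line. So the events and the walk $(S_k)$ are mutually independent.

Let $T+1$ be the first success, and put $T=n$ if there is none. The event $T\ge k$ requires failure at $1,\dots,k$, which gives the tail bound in (7). If $T<n$, the success at $T+1$ gives
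$$M_n\ge S_T+(v-C)+v(n-T-1)-C.$$
If $T=n$, use $M_n\ge S_n$. This proves (7), and summing over the values of $T$ gives (8). $\blacksquare$

The first use of Lemma 2 raises the positive probability of Lemma 1 to a probability close to one.

**Lemma 3.** *Almost surely, $q_C(\xi)\uparrow1$ as $C\uparrow\infty$. Hence $h_1^C\downarrow p_1$ almost surely.*

*Proof.* Apply Lemma 2 with constant $0$, and distinguish $T\ge k$ from $T<k$. For all $k$ and $C$, we obtain
$$\sup_nP_\xi(M_n<vn-C)\le h_1^0\cdots h_k^0+P\Big(\min_{j\le k}(S_j-vj)<-C\Big).\tag{9}$$
By Lemma 1, $q_0>0$ almost surely. Since $\mathbb P(p_1<1)>0$, it follows that $\mathbb E[-\log h_1^0]>0$. The ergodic theorem gives $h_1^0\cdots h_k^0\to0$ almost surely. Let $C\to\infty$ and then $k\to\infty$ in (9), and note that $P(X\ge v-C)\to1$. $\blacksquare$

## 4. Proof of Theorem 1

### Upper bound

Fix $x'\in(x,x^*)$, $r\in(0,\rho_{\rm q})$, and $v<x^*$ with $x^*-v<x'-x$. By Lemma 3 and monotone convergence, there is a constant $C$ with $\mathbb E[-\log h_1^C]>r$. By the ergodic theorem, there is almost surely a finite $K=K(\xi)$ such that
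$$h_1^C\cdots h_k^C\le Ke^{-rk}\qquad\text{for all }k\ge0.\tag{10}$$

For large $n$ and all $0\le k\le n$, the choice of $v$ gives
$$xn-v(n-k)+2C\le x'n-x^*(n-k).$$
Thus (8) yields
$$P_\xi(M_n\le xn)\le K\sum_{k=0}^ne^{-rk}\,P\big(S_k\le x^*k-(x^*-x')n\big)\le Kn\,e^{-nH(x';r)}.\tag{11}$$
For the last inequality, the term $k=0$ vanishes, and each other term is at most $e^{-nH(x';r)}$ by (2) and by (1) with $t=k/n$.

Let $n\to\infty$, then $x'\downarrow x$ using (H1), and finally $r\uparrow\rho_{\rm q}$ using (H2). This gives
$$\limsup_n\frac1n\log P_\xi(M_n\le xn)\le-H(x;\rho_{\rm q}),$$
including when $\rho_{\rm q}=\infty$.

### Lower bound

Take $y\le x$ and $w>x^*$, and put
$$t=\frac{w-x}{w-y}\in(0,1],\qquad k=\lceil tn\rceil,\qquad\text{so that}\quad yk+w(n-k)\le xn.\tag{12}$$
Almost surely,
$$R_n:=P_{\theta^k\xi}\big(M_{n-k}\le w(n-k)\big)\to1.\tag{13}$$
Indeed, $R_n=1$ if $t=1$. If $t<1$, a union bound over the particles, (2), the ergodic theorem and (3) give
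$$1-R_n\le m_{k+1}\cdots m_n\,e^{-(n-k)I_+(w)}=e^{-(n-k)(I_+(w)-\ell)+o(n)}\to0.$$

We may assume $\rho_{\rm q}<\infty$. Require that generation $k$ consist of a single particle, at a position at most $yk$. By (12),
$$P_\xi(M_n\le xn)\ge p_1\cdots p_k\;P(S_k\le yk)\;R_n.\tag{14}$$
The ergodic theorem, (2) and (13) now give
$$\liminf_n\frac1n\log P_\xi(M_n\le xn)\ge-\frac{w-x}{w-y}\big(\rho_{\rm q}+I_-(y)\big).$$
Let $w\downarrow x^*$ and optimise over $y\le x$. By (4), the right-hand side becomes $-H(x;\rho_{\rm q})$.

The last sentence of the theorem follows from (H1), (H2) and $H(x;\infty)=\infty$. $\blacksquare$

## 5. Proof of Theorem 2

Write
$$\tau=\frac{x^*-x}{x^*+L}\in(0,1),\qquad D_n=\frac1n\log\big[-\log P_\xi(M_n\le xn)\big].$$

**Lower bound on $D_n$.** Fix $t\in(0,\tau)$, and choose $v<x^*$ with $-Lt+v(1-t)>x$. By Lemma 1 and the ergodic theorem, there is $c\in(0,1)$ such that the set
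$$\Big\{k:\ \inf_{j\ge0}P_{\theta^k\xi}(M_j\ge vj)\ge c\Big\}$$
almost surely has a positive asymptotic density. We can therefore pick $k=k_n$ in this set with $k/n\to t$. For large $n$, we have $-Lk+v(n-k)>xn$.

Generation $k$ has at least $b_1\cdots b_k$ particles, all at positions at least $-Lk$. If $M_n\le xn$, none of them gains $v(n-k)$ in $n-k$ generations. Hence
$$P_\xi(M_n\le xn)\le(1-c)^{b_1\cdots b_k}.$$
The ergodic theorem gives $\liminf D_n\ge\beta t$. Let $t\uparrow\tau$.

**Upper bound on $D_n$.** Take $y\in(-L,x]$ and $w>x^*$, and define $t,k$ by (12). Fix $0<\delta<P(X\le y)$, and define $d_i$ by $f_i(\delta)=\delta^{d_i}$. Jensen's inequality and $f_i(\delta)\le\delta$ give
$$1\le d_i\le m_i,\qquad f_i(\delta^a)\ge\delta^{ad_i}\quad(a\ge1).$$
Also $d_i\to b_i$ as $\delta\downarrow0$, because $f_i(\delta)\sim\xi_i(b_i)\delta^{b_i}$.

For $0\le i\le k$, define $\alpha_i\ge0$ by
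$$\delta^{\alpha_i}=P_{\theta^i\xi}\big(M_{n-i}\le y(k-i)+w(n-k)\big).$$
By (13), $\alpha_k\le1$ for large $n$. Requiring every child of the root to make a step at most $y$ gives
$$\delta^{\alpha_{i-1}}\ge f_i(\delta^{1+\alpha_i}),\qquad\text{so}\qquad\alpha_{i-1}\le d_i(1+\alpha_i).$$
Therefore $\alpha_0\le(k+1)d_1\cdots d_k$. By (12), $P_\xi(M_n\le xn)\ge\delta^{\alpha_0}$, so the ergodic theorem gives
$$\limsup D_n\le t\,\mathbb E\log d_1.$$
As $\delta\downarrow0$, dominated convergence gives $\mathbb E\log d_1\to\beta$. Finally, $t\to\tau$ as $w\downarrow x^*$ and $y\downarrow-L$. $\blacksquare$

## 6. Proof of Theorem 3

**(i)** In (14), the factors $p_1,\dots,p_k,R_n$ are independent. Hence
$$\mathbb P(M_n\le xn)\ge(\mathbb Ep_1)^k\,P(S_k\le yk)\,\mathbb ER_n.$$
By (13) and bounded convergence, $\mathbb ER_n\to1$. Apply (2), let $w\downarrow x^*$, and optimise over $y$ using (4).

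**(ii)** Fix $v<x^*$. We check that the bounds of Section 3 are now deterministic.

Since $1-(1-\delta)^j\ge j\delta-j^2\delta^2$, we have $a_i\ge\bar m-C_2\delta$ in Lemma 1. Choose $\delta$ with $\log(\bar m-C_2\delta)>I_+(v)$, and then $B$ with $\pi(\bar m-C_2\delta)^B>1$. Then $\Gamma=1$ almost surely. By (6), $q_0$ is bounded below by a positive constant.

The Cauchy–Schwarz inequality gives $(\bar m-1)^2\le C_2(1-p_i)$. So the $h_i^0$ are bounded above by a constant smaller than $1$. By (9), for every $\varepsilon>0$ there is a constant $C$ with $q_C\ge1-\varepsilon$ almost surely. For this $C$, we have $h_i^C\le p_i+\varepsilon$.

Given $r\in(0,\rho_{\rm a})$, choose $\varepsilon$ with $\mathbb Ep_1+\varepsilon\le e^{-r}$. Independence of the $p_i$ gives
$$\mathbb E[h_1^C\cdots h_k^C]\le e^{-rk}.$$
Take expectations in (8) and use this bound in place of (10). With $x'$ and $v$ chosen as in Section 4, we obtain (11) for $\mathbb P$, with $K=1$. Letting $x'\downarrow x$ and $r\uparrow\rho_{\rm a}$ gives the upper bound matching (i).

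**(iii)** We follow Hou's argument. Fix $v\in(x,x^*)$. Lemma 3, applied with a speed in $(v,x^*)$, shows that $\mathbb P(M_B<vB)\to0$ as $B\to\infty$. Since $M_B\ge S_B$, Jensen's inequality gives $\mathbb Ee^{-2M_B/B}\le Ee^{-2X}$. By Cauchy–Schwarz, we can fix $B$ with
$$\mathbb Ee^{-M_B/B}\le e^{-v}+\big(Ee^{-2X}\big)^{1/2}\,\mathbb P(M_B<vB)^{1/2}<e^{-x}.$$

Put $\phi_n=\mathbb Ee^{-M_n/B}$, which is finite because $M_n\ge S_n$. Keeping only the descendants of a rightmost particle of generation $j$ gives $\phi_{j+n}\le\phi_j\phi_n$, since $\xi$ is i.i.d. By Markov's inequality,
$$\mathbb P(M_n\le xn)\le e^{xn/B}\phi_n=O\big((e^x\phi_B)^{n/B}\big),$$
and $e^x\phi_B<1$. $\blacksquare$

## References

[1] K. B. Athreya and S. Karlin, On branching processes with random environments I: Extinction probabilities, *Ann. Math. Statist.* 42 (1971).

[2] J. D. Biggins, Chernoff's theorem in the branching random walk, *J. Appl. Probab.* 14 (1977).

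[3] X. Chen and H. He, Lower deviation and moderate deviation probabilities for maximum of a branching random walk, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020); arXiv:1807.08263.

[4] X. Chen, H. He and B. Mallein, Branching Brownian motion conditioned on small maximum, arXiv:2007.00405.

[5] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[6] B. Derrida and Z. Shi, Slower deviations of the branching Brownian motion and of branching random walks, *J. Phys. A* 50 (2017).

[7] N. Gantert and T. Höfelsauer, Large deviations for the maximum of a branching random walk, *Electron. Commun. Probab.* 23 (2018); arXiv:1802.03960.

[8] W. Hou, Lower deviations for the maximum of a branching random walk in a random environment in time: quenched versus annealed, arXiv:2611.34031 (2026).

[9] C. Huang and Q. Liu, Branching random walk with a random environment in time, arXiv:1407.7623.

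[10] G. Kersting and V. Vatutin, *Discrete Time Branching Processes in Random Environment*, ISTE/Wiley, 2017.

[11] B. Mallein and P. Miłoś, Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment, *Stochastic Process. Appl.* 129 (2019); arXiv:1507.08835.
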